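\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\mathrm{gap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the fluctuation theorems for geometric $q$-TASEP,
geometric $q$-PushTASEP and $q$-PushASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

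\begin{abstract}
We give a short proof of Vet\H o's theorems on the GUE Tracy--Widom,
Baik--Ben Arous--P\'ech\'e and finite GUE fluctuations of three $q$-deformed
particle systems. All seven limits come from one application of dominated
convergence. For the geometric $q$-PushTASEP the integration contours run along
the two sides of a level line, and no restriction on the parameters is needed.
For the geometric $q$-TASEP and the $q$-PushASEP the main contour estimate
reduces to convexity.
\end{abstract}

\section{Introduction}

The current of the totally asymmetric simple exclusion process (TASEP) with step
initial condition has GUE Tracy--Widom fluctuations~\cite{Joh00}. The same law is
expected throughout the Kardar--Parisi--Zhang universality class, and the solvable
deformations of TASEP are natural test cases. One of them is the $q$-TASEP
of~\cite{BC14}. Its Tracy--Widom limit was obtained in~\cite{FV15} under a
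restriction on the parameters. Barraquand~\cite{Bar15} lifted the restriction and
showed that a few slow particles cause a Baik--Ben Arous--P\'ech\'e (BBP)
transition.

This paper concerns three relatives of $q$-TASEP. The geometric
$q$-TASEP~\cite{BC15} is a discrete time version of it. In the geometric
$q$-PushTASEP~\cite{MP17} particles push each other instead of blocking. The
$q$-PushASEP~\cite{CP15} combines both mechanisms in continuous time.

Vet\H o~\cite{Vet21} proved the Tracy--Widom limit for all three models and the
BBP transition for the first two, under conditions on the parameters. We know of
no other proof of these theorems. The proof in~\cite{Vet21} is a steep descent
analysis of Mellin--Barnes kernels along explicit contours. Most of the work goes
into comparing infinite series, term by term, in the derivative of the exponent
along each contour. This is hardest for the two models with pushing, and the
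finite GUE limits need further contours and further comparisons.

We prove the same theorems, the first two in a larger range of parameters. We also
use steep descent, and the argument is shorter for three reasons.
\begin{enumerate}
\item The three finite time formulas are written as one series of integrals over
bounded contours. One global bound then gives all the limits, without a
localization step.
\item For the geometric $q$-PushTASEP no explicit contour is analysed. If $f$ is
the exponent, then $\Im f(w)/\arg w$ is visibly increasing in $\arg w$. This forces
a level line of $\Re f$ through the critical point to be a star-shaped loop. We
place one contour just outside this loop and the other just inside. The
construction is the same for all parameters and in all three regimes.
\item For the other two models we keep the circles of~\cite{Vet21}. On the circle
that causes most of the work there, $\Re f$ is a convex function of $|w|^2$.
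\end{enumerate}

The only facts that we quote about the models are finite time identities
from~\cite{BC15,MP17,IMS24}, stated in Subsection~\ref{ss:finite}. No result
of~\cite{Vet21} is used, but several ideas come from earlier work. The bilateral
series that replaces the sine function in the kernel appears
in~\cite{Bor07,TW09,IS19}. Its advantage for asymptotics was stressed
in~\cite{IMS22} in the case of the log-gamma polymer. Contours have often been
found from level lines or gradient lines, see for instance~\cite{DM17,BR18}.
Dividing an imaginary part by the argument is a device from free multiplicative
convolution~\cite{HZ13}. The sign change argument in Lemma~\ref{lem:D} is a
condensed form of the stochastic dominance argument of~\cite{Vet21}.

Section~\ref{s:results} describes the models and states the theorems.
Section~\ref{s:asymp} derives the theorems from the existence of steep descent
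contours, and Section~\ref{s:steep} constructs these contours.

\section{Models and main results}\label{s:results}

Fix $q\in(0,1)$. We write $(y;q)_l=\prod_{i=0}^{l-1}(1-yq^i)$ for
$0\le l\le\infty$, and $D=w\frac{\dd}{\dd w}$. In each model the particles occupy
integer sites $x_1(t)>x_2(t)>\cdots$ and start from $x_i(0)=-i$. Let
$\gap_i=x_{i-1}-x_i-1$ and $\gap_1=\infty$. The two discrete time models use the
probability weights
\begin{equation}\label{mu}
\mu_{g,\alpha}(l)=\alpha^l(\alpha;q)_{g-l}\frac{(q;q)_g}{(q;q)_l\,(q;q)_{g-l}},
\qquad 0\le l\le g,
\end{equation}
where $g=\infty$ is allowed. They depend on $a\in(0,1)$ and on rates
$a_i\in(0,1/a)$, with $a_i=a$ for all $i$ larger than a fixed $m$. The smallest
and largest rates are $a_{\min}$ and $a_{\max}$. The rates do not depend on $n$
unless this is stated.

Below we attach to each model a function $M$, a number $r\in(0,1)$ and numbers
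$p_i>0$ with minimum $p_{\min}$. These determine the scaling as follows. Put
\begin{equation}\label{QT}
Q(w)=\sum_{l\ge0}\frac{q^lw}{1-q^lw},\qquad
T(w)=DQ(w)=\sum_{l\ge0}\frac{q^lw}{(1-q^lw)^2},\qquad P=D\log M,
\end{equation}
\begin{equation}\label{constants}
\kappa=\frac{T(r)}{DP(r)},\qquad v=\kappa P-Q,\qquad
\chi=\tfrac12(\log q)^3D^2v(r),\qquad \sigma=(\log q)^2Dv(p_{\min}).
\end{equation}
We observe $X_n=x_n(t)+n$ at a time $t=\kappa n+O(1)$ and set
\begin{equation}\label{xieta}
\xi_n=\frac{X_n-v(r)n}{(\log q)^{-1}(\chi n)^{1/3}},\qquad
\eta_n=\frac{X_n-v(p_{\min})n}{(\log q)^{-1}(\sigma n)^{1/2}}.
\end{equation}
We use $\sigma$ and $\eta_n$ only when $p_{\min}<r$. Lemma~\ref{lem:sign} shows
that $\chi,\sigma>0$.

These are the rescaled positions of~\cite{Vet21}. The constants are expressed
there through the $q$-digamma function, which satisfies
$\Psi_q(y)+\log(1-q)=Q(q^y)\log q$. By this identity $\kappa,\chi,\sigma$ agree
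with the constants of the same names there. Likewise $v(r)$ equals
$f_{\rm g}+1$, $1-f_{\rm p}$ or $f_{\rm a}+1$, and $v(p_{\min})$ equals
$g_{\rm g}+1$ or $1-g_{\rm p}$, according to the model.

The limit laws have a common form. For $d\in\{2,3\}$ and finitely many real
numbers $b_i$, let $G(\zeta)=e^{\zeta^d/d}\prod_i(\zeta-b_i)$ and
\begin{equation}\label{F}
F(x)=\det(1-K)_{L^2(x,\infty)},\qquad
K(y,y')=\iint\frac{G(\zeta)e^{-\zeta y'}}{G(\omega)e^{-\omega y}}\,
\frac{\dd\zeta\,\dd\omega}{(2\pi\ii)^2(\zeta-\omega)}.
\end{equation}
Here $\omega\in A+e^{\pm4\pi\ii/5}\R_+$ and $\zeta\in2A+e^{\pm\pi\ii/3}\R_+$, both
oriented upwards, and $A>0$ exceeds every $b_i$. For $d=3$ this is the BBP
distribution function $F_{{\rm BBP},\mathbf b}$, which is $F_{\rm GUE}$ when there
are no $b_i$~\cite{TW94,BBP05}. For $d=2$ and $b_1=\dots=b_k=0$ it is the
distribution function $G_k$ of the top eigenvalue of a $k\times k$ GUE
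matrix~\cite{BK05}. All of them are continuous.

\subsection{Geometric $q$-TASEP}

In each time step all particles jump to the right, simultaneously and
independently. The jump of particle $i$ has law $\mu_{\gap_i,\,aa_i}$. For
$\theta>\log_qa$ we take
\[
M(w)=\frac1{(a^2w;q)_\infty},\qquad r=\frac{q^\theta}a,\qquad p_i=\frac{a_i}a.
\]

\begin{theorem}\label{thm:g}
Suppose that
\begin{equation}\label{gcond}
a^2\ge q,\qquad (1-r)^2\le(q^{-1}-1)(a^{-2}-1),\qquad q(2-r)<r.
\end{equation}
Then for every $x\in\R$ the following hold as $n\to\infty$.
\begin{enumerate}
\item If $a_{\min}>q^\theta$, then $\P(\xi_n<x)\to F_{\rm GUE}(x)$.
\item If $a_i=q^{\theta+b_i(\chi n)^{-1/3}}$ for $i\le m$, then
$\P(\xi_n<x)\to F_{{\rm BBP},\mathbf b}(x)$.
\item If $q(2-r)<a_{\min}/a<r$ and exactly $k$ rates equal $a_{\min}$, then
$\P(\eta_n<x)\to G_k(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.1 of~\cite{Vet21} assumes $q\le a^2\le1-q/(1-q)^2$ and $r>2q/(1+q)$.
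This implies \eqref{gcond}, because $a^2\le1-q$ makes the right-hand side of the
second inequality at least $1$. The third part of that theorem assumes
$a_{\min}/a>2q/(1+q)$ and takes $r$ slightly larger than $a_{\min}/a$. Under this
assumption our condition holds for every $r\in(a_{\min}/a,1)$.
\end{remark}

\subsection{Geometric $q$-PushTASEP}

In each time step the particles jump to the left in the order $i=1,2,\dots$. The
jump of particle $i$ is the sum of two independent parts. The first has law
$\mu_{\infty,aa_i}$. The second is $0$ for $i=1$. For $i>1$ its law is \eqref{mu}
with base $q^{-1}$ in place of $q$, where $g$ is the length of the jump just made
by particle $i-1$ and $\alpha=q^{\gap_i}$, the gap being measured before the time
step. For $|\theta|<\log_qa$ we take
\[
M(w)=\frac1{(a^2/w;q)_\infty},\qquad r=aq^{-\theta},\qquad p_i=\frac a{a_i}.
\]

\begin{theorem}\label{thm:p}
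For all $q,a\in(0,1)$, $|\theta|<\log_qa$ and $x\in\R$ the following hold as
$n\to\infty$.
\begin{enumerate}
\item If $a_{\max}<q^\theta$, then $\P(\xi_n<x)\to F_{\rm GUE}(x)$.
\item If $a_i=q^{\theta-b_i(\chi n)^{-1/3}}$ for $i\le m$, then
$\P(\xi_n<x)\to F_{{\rm BBP},\mathbf b}(x)$.
\item If $a_{\max}>q^\theta$ and exactly $k$ rates equal $a_{\max}$, then
$\P(\eta_n<x)\to G_k(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.2 of~\cite{Vet21} has two further hypotheses on $(q,a,\theta)$. Its
third part also restricts $a_{\max}/a$ and needs $\theta$ close to
$\log_qa_{\max}$. Its second part is printed with $+b_i$ in the exponent. With the
convention \eqref{F}, which is also that of~\cite{Vet21}, the sign should be as
above: the limit $b_i\to-\infty$ removes the perturbation, so it must correspond
to lowering $a_i$.
\end{remark}

\subsection{$q$-PushASEP}

Time is continuous, and $R,L\ge0$ satisfy $R+L>0$. Particle $i$ steps to the right
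at rate $R(1-q^{\gap_i})$ and to the left at rate $L$. Whenever particle $i$ moves
left, on its own or by a push, it pushes particle $i+1$ one step to the left with
probability $q^{\gap_{i+1}}$, the gap being measured before the move. For
$\theta>0$ we take
\[
M(w)=e^{Rw+L/w},\qquad r=q^\theta,\qquad p_i=1.
\]

\begin{theorem}\label{thm:a}
There is $\theta^*=\theta^*(q,R,L)>0$ such that $\P(\xi_n<x)\to F_{\rm GUE}(x)$
whenever $0<\theta<\theta^*$ and $x\in\R$.
\end{theorem}

This is Theorem 2.3 of~\cite{Vet21}.

\section{Asymptotics for the three models}\label{s:asymp}

\subsection{Finite time formula}\label{ss:finite}

Let
\[
h(w)=M(w)^t\prod_{i=1}^n(w/p_i;q)_\infty,\qquad
S(y)=\sum_{l\in\Z}\frac{q^l}{1+q^l}\,y^l\quad(1<|y|<1/q).
\]
Expanding the coefficients of $S$ in geometric series gives
\[
S(y)=\frac12+\sum_{l\ge0}(-1)^l
\Big(\frac{q^l}{y-q^l}+\frac{q^{l+1}y}{1-q^{l+1}y}\Big).
\]
So $S$ is meromorphic for $y\ne0$, with simple poles on $q^\Z$ and residue $1$ at
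$y=1$.

\begin{proposition}\label{prop:finite}
For $j\in\Z$ and arbitrary rates $a_1,\dots,a_n\in(0,1/a)$,
\begin{equation}\label{finite}
\E\frac1{(-q^{X_n+j};q)_\infty}
=\sum_{N\ge0}\frac{(-1)^N}{N!}\int_{\cC^N}\!\int_{\cD^N}
\det\Big[\frac1{w_i-z_l}\Big]_{i,l=1}^N
\prod_{i=1}^NS\Big(\frac{w_i}{z_i}\Big)\frac{z_i^jh(z_i)}{w_i^jh(w_i)}
\frac{\dd z_i\,\dd w_i}{(2\pi\ii)^2z_i}
\end{equation}
for any contours of the following kind. The contour $\cD$ is a counterclockwise
circle $|z|=\rho$, and $\cC$ lies in the annulus $\rho<|w|<\rho/q$. For the
geometric $q$-TASEP and the $q$-PushASEP, $\cC$ is a clockwise simple loop that
surrounds $1$ and all $p_i$ but not $0$. For the geometric $q$-PushTASEP,
$\rho>a^2$ and $\cC$ is a counterclockwise circle about $0$ of radius less than
$p_{\min}$.
\end{proposition}

\begin{proof}
We only have to rewrite known formulas. For the geometric $q$-TASEP with all
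$p_i$ near $1$ we use \cite[Theorem 2.4 and Remark 2.5]{BC15}. For the
$q$-PushASEP we use \cite[Conjecture 1.4]{CP15}, proved in
\cite[Theorem 7.10]{MP17}. They state that the left-hand side of \eqref{finite} is
$\det(1-K_j)$ on $L^2(\cC,\dd w/2\pi\ii)$, where $\cC$ is a small clockwise circle
about $1$ and
\[
K_j(w,w')=\frac1{2\pi\ii}\int_{1/2+\ii\R}\frac\pi{\sin\pi s}\,
\frac{q^{js}h(q^sw)}{h(w)}\,\frac{\dd s}{w'-q^sw}.
\]
Expand $z^jh(z)/(w'-z)$ in a Laurent series in $0<|z|<|w'|$, put $z=q^sw$, and
apply
$\frac1{2\pi\ii}\int_{1/2+\ii\R}\frac{\pi}{\sin\pi s}q^{ls}\,\dd s
=\frac{q^l}{1+q^l}$ to each term. The result is
\[
K_j(w,w')=\oint_{|z|=\sqrt q}S\Big(\frac wz\Big)\frac{z^jh(z)}{w^jh(w)}\,
\frac{\dd z}{2\pi\ii\,z(w'-z)}.
\]
The Fredholm series of this kernel is \eqref{finite}, and Cauchy's theorem allows
the stated contours. The condition that the $p_i$ be near $1$ is removed by
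analytic continuation. Indeed, the right-hand side is analytic in the $p_i$ inside
$\cC$ by Hadamard's inequality. The left-hand side is a sum over the values of
$nt$ jumps, and it is analytic for $|p_i|<a^{-2}$ because
$|\mu_{g,\alpha}(l)|\le C|\alpha|^l$ uniformly in $g$ and in complex $|\alpha|<1$.

For the geometric $q$-PushTASEP, $-X_n$ has the law of the first row under the
$q$-Whittaker measure with variables $(a_1,\dots,a_n)$ and $t$ copies of
$a$~\cite[Section 6.3]{MP17}. We apply \cite[Theorem 1.3(b)]{IMS24} together with
Borodin's kernel~\cite{Bor07}, as written in \cite[Section 2.2]{IMS24}, and
rescale the integration variables by $a$. This says that the left-hand side of
\eqref{finite} is $\det(1-K_j)$ on $\ell^2(\Z_{\ge0})$, where now
\[
K_j(y,y')=\int_\cC\int_\cD S\Big(\frac wz\Big)\frac{z^{j+y'}h(z)}{w^{j+y}h(w)}\,
\frac{\dd z\,\dd w}{(2\pi\ii)^2zw}
\]
with the stated circles. Summing $\sum_{y\ge0}z^yw^{-y-1}=1/(w-z)$ in the Fredholm
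series gives \eqref{finite}.
\end{proof}

By Cauchy's theorem, \eqref{finite} survives any deformation of the contours
during which $w$ avoids $0$ and the points $q^{-l}p_i$ with $l\ge0$, $z$ avoids
$0$ and the poles of $M$, and $w/z$ avoids $q^\Z$. We call the resulting pairs of
contours \emph{admissible}.

\subsection{Critical point and contours}

In the next lemma $w$ ranges over $(a^2,1)$ for the geometric $q$-PushTASEP and
over $(0,1)$ otherwise.

\begin{lemma}\label{lem:sign}
We have $Dv(w)>0$ for $w<r$, $Dv(r)=0$ and $D^2v(r)<0$.
\end{lemma}

\begin{proof}
Since $T(e^s)=\sum_{l\ge1}le^{ls}/(1-q^l)$, the function $\log T(e^s)$ is strictly
convex and has slope greater than $1$. In the three models $DP(w)$ equals
$T(a^2w)$, $T(a^2/w)$ and $Rw+L/w$. Hence $D\log(T/DP)>0$ in each case. Now use
$Dv=DP\cdot(\kappa-T/DP)$.
\end{proof}

To treat all limits together, set
\[
(p,d,\eps)=\begin{cases}
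\big(r,\ 3,\ |\log q|(\chi n)^{-1/3}\big)&\text{in the Tracy--Widom and BBP cases,}\\
\big(p_{\min},\ 2,\ |\log q|(\sigma n)^{-1/2}\big)&\text{in the finite GUE case,}
\end{cases}
\]
and $c=v(p)$. The relevant variable in \eqref{xieta} is then $\eps(cn-X_n)$. Let
$J$ be the set of indices $i$ with $\lim_np_i=p$. For $i\in J$ we have
$p_i=pe^{-\eps b_i}$, where $b_i=0$ in the finite GUE case. The other $p_i$ are
constants larger than $p$. We take $G$, $F$ and $A$ as in \eqref{F}, with this $d$
and these $b_i$. Every one of our limit statements now says that $\eps(cn-X_n)$
converges in law to $F$.

The exponent is
\[
f(w)=\log(w;q)_\infty+\kappa\log M(w)-c\log w,\qquad u=\Re f.
\]
The function $u$ is single valued, and near $p$ we use the branch of $f$ that is
real at $p$. As $Df=v-c$, Lemma~\ref{lem:sign} and the choice of $\eps$ give
\begin{equation}\label{taylor}
f(w)-f(p)\sim\gamma\,(p-w)^d\ \text{ as }w\to p,\qquad
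n\big(f(pe^{-\eps\omega})-f(p)\big)\to\frac{\omega^d}d,
\end{equation}
with a constant $\gamma>0$ and locally uniformly in $\omega$.

\begin{proposition}\label{prop:steep}
Assume the hypotheses of Theorem~\ref{thm:g}, \ref{thm:p} or~\ref{thm:a}, and in
the first case assume that all $a_i\le a$. Then there are piecewise smooth simple
loops $\cC$ and $\cD$, independent of $n$ and symmetric about $\R$, which pass
upwards through $p$ and have the following properties.
\begin{enumerate}
\item[(i)] $u>u(p)$ on $\cC\setminus\{p\}$ and $u<u(p)$ on $\cD\setminus\{p\}$.
\item[(ii)] They leave $p$ at angles $\pm\varphi_\cC$ and $\pm\varphi_\cD$, where
\[
\tfrac\pi6<\varphi_\cC<\tfrac\pi2<\varphi_\cD<\tfrac{5\pi}6\quad\text{if }d=3,
\qquad
0<\varphi_\cC<\tfrac\pi4<\varphi_\cD<\tfrac{3\pi}4\quad\text{if }d=2.
\]
\item[(iii)] They avoid $0$, the poles of $M$, and all points $q^{-l}\lim_np_i$
$(i\ge1$, $l\ge0)$ other than $p$. For $w\in\cC$ and $z\in\cD$, $w/z\in q^\Z$ only
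if $w=z=p$. The pair $(e^{-A\eps}\cC,e^{-2A\eps}\cD)$ is admissible for large $n$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{s:steep}.

\subsection{Tracy--Widom, Baik--Ben Arous--P\'ech\'e and finite GUE limits}

\begin{proposition}\label{prop:limit}
In the setting of Proposition~\ref{prop:steep}, let $x\in\R$ and
$j=x/\eps-cn+O(1)$. Then \eqref{finite} converges to $F(x)$.
\end{proposition}

\begin{proof}
Parametrize $\cC$ and $\cD$ with constant speed $p$ on intervals symmetric about
$0$, with $\cC(0)=\cD(0)=p$. We use the admissible pair from (iii) and substitute
\[
w=e^{-A\eps}\cC(\eps s),\qquad z=e^{-2A\eps}\cD(\eps s').
\]
Below, $\delta$ and $C$ denote positive constants independent of $n,N,s,s'$.

\emph{Step 1: Pointwise limit.} Write
\begin{equation}\label{factor}
w^jh(w)=e^{nf(w)}\,w^{x/\eps}\,B_n(w)\prod_{i\in J}(1-w/p_i).
\end{equation}
The function $B_n$ consists of bounded powers of $w$ and $M(w)$ and of a bounded
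number of $q$-Pochhammer symbols. By (iii), $\delta\le|B_n|\le C$ in a fixed
neighbourhood of $\cC\cup\cD$. In particular the $B_n$ are equicontinuous at $p$.
Let $H_n(w)$ be \eqref{factor} divided by the constant
$e^{nf(p)}p^{x/\eps}B_n(p)\eps^{|J|}$, which cancels in \eqref{finite}. By
\eqref{taylor}, $H_n(pe^{-\eps\omega})\to G(\omega)e^{-x\omega}$ locally
uniformly.

For fixed $s,s'$ we have $w=pe^{-\eps(\omega+o(1))}$ and
$z=pe^{-\eps(\zeta+o(1))}$, where
\[
\omega=A-|s|e^{\pm\ii\varphi_\cC},\qquad\zeta=2A-|s'|e^{\pm\ii\varphi_\cD}.
\]
Both $\eps S(w/z)$ and $p\eps/(w-z)$ tend to $1/(\zeta-\omega)$, and
$\dd z\,\dd w/z\sim p\eps^2\,\dd\zeta\,\dd\omega$. So the integrands in
\eqref{finite} converge almost everywhere to those in
\begin{equation}\label{limitseries}
\sum_{N\ge0}\frac{(-1)^N}{N!}\iint
\det\Big[\frac1{\zeta_l-\omega_i}\Big]_{i,l=1}^N
\prod_{i=1}^N\frac{G(\zeta_i)e^{-x\zeta_i}}{G(\omega_i)e^{-x\omega_i}}
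\frac{\dd\zeta_i\,\dd\omega_i}{(2\pi\ii)^2(\zeta_i-\omega_i)}.
\end{equation}
Both limiting contours run downwards, and reversing both changes nothing.

\emph{Step 2: Domination.} By (ii), near $p$ the log-modulus on each curve is a
Lipschitz function of the argument, and $\cC$ lies on the outer side of $\cD$.
Together with (iii) and $A>b_i$, this shows that on the dilated curves
\[
|w-z|\ge\delta\eps,\qquad |S(w/z)|\le C/\eps,\qquad
|w-p_i|\ge\delta\eps\quad(i\in J).
\]
Next, $u(\cC(s))-u(p)\ge\delta|s|^d$ on the whole curve. For small $s$ this follows
from (ii) and \eqref{taylor}, and elsewhere from (i) and compactness. Near the
curves $|Df(w)|\le C|w-p|^{d-1}$, so the dilation changes $u$ by at most
$C\eps^d(1+|s|)^{d-1}$. As $n\eps^d$ is constant,
\[
n\big(u(w)-u(p)\big)\ge\delta|s|^d-C(1+|s|)^{d-1}.
\]
The same bound holds for $n(u(p)-u(z))$, with $s'$ in place of $s$. The other
factors of $1/H_n(w)$ and $H_n(z)$ are at most $e^{C(1+|s|)}$ and $e^{C(1+|s'|)}$
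in modulus. Hence $|H_n(z)/H_n(w)|\le Ce^{-|s|-|s'|}$. By Hadamard's inequality the
$N$th integrand, with its Jacobian, is at most
$C^NN^{N/2}\prod_ie^{-|s_i|-|s_i'|}$. Since $\sum_NC^NN^{N/2}/N!<\infty$,
dominated convergence shows that \eqref{finite} tends to \eqref{limitseries}.

\emph{Step 3: Identification.} Rotate the rays to those of \eqref{F}. By (ii) they
stay in disjoint sectors in which the integrand decays faster than exponentially.
Now $\Re(\zeta_l-\omega_i)\ge A$, so we may insert
$1/(\zeta_l-\omega_i)=\int_0^\infty e^{-(\zeta_l-\omega_i)y_i}\,\dd y_i$ in the
determinant. This turns \eqref{limitseries} into the Fredholm series of $F(x)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:g}--\ref{thm:a}]
The sequence $1/(-q^j;q)_\infty$, $j\in\Z$, increases from $0$ to $1$. Let $Y$ be
an integer random variable with this distribution function, independent of the
particles. For $j=\lfloor x/\eps-cn\rfloor$ the left-hand side of \eqref{finite} is
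\[
\P(Y\le X_n+j)=\P\big(\eps(cn-X_n)+\eps Y\le x\big).
\]
Since $\eps Y\to0$ and $F$ is continuous, Proposition~\ref{prop:limit} gives
$\P(\eps(cn-X_n)<x)\to F(x)$.

It remains to allow rates $a_i>a$ in parts 1 and 3 of Theorem~\ref{thm:g}, a case
that is set aside in~\cite{Vet21}. The left-hand side of \eqref{finite} is the mean
of an increasing function of $X_n$. It is symmetric in $p_1,\dots,p_n$ near $1$,
hence everywhere by analyticity. So we may suppose that a given fast particle is
the last one. Deleting it increases the mean, because $X_n\le X_{n-1}$ at equal
times. Lowering its rate to $a$ decreases the mean, for the following reason. Given
the path of particle $n-1$, the last particle is a Markov chain. If it is at $y_0$
and the furthest free site is $y_1$, then the ratio of its probabilities of landing
at $y+1$ and at $y$ is
\[
\frac{\alpha(1-q^{y_1-y})}{(1-\alpha q^{y_1-y-1})(1-q^{y-y_0+1})},
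\qquad\alpha=aa_n,\quad y_0\le y<y_1.
\]
This increases with $y_0$ and with $\alpha$, so the chain is stochastically
monotone in both. Thus the mean lies between those of two systems without fast
particles, one with $n$ and one with $n-O(1)$ particles.
Proposition~\ref{prop:limit} gives the limit $F(x)$ for both.
\end{proof}

\section{Steep descent contours}\label{s:steep}

We now prove Proposition~\ref{prop:steep}. Write $w=e^{s+\ii\varphi}$, and let
subscripts denote partial derivatives. Put $\varphi^*=\pi/2$ if $d=3$ and
$\varphi^*=\pi/4$ if $d=2$. By \eqref{taylor},
\begin{equation}\label{radial}
u_s=\Re Df(w)>0\qquad
\text{if $w\ne p$ is near $p$ and $|\arg(w-p)\mp\varphi^*|\le\pi/8$.}
\end{equation}

\subsection{Contours for geometric $q$-TASEP and $q$-PushASEP}

\begin{lemma}\label{lem:C}
Let $p=r$. Assume \eqref{gcond} for the geometric $q$-TASEP, and assume that $r$ is
close enough to $1$ for the $q$-PushASEP. Then $u(w)>u(r)$ for all $w\ne r$ on the
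circle $|w-1|=1-r$.
\end{lemma}

\begin{proof}
On this circle $u$ is a function of $\tau=|w|^2\in[r^2,(2-r)^2]$, and
$2\Re w=\tau+r(2-r)$. So for real $y$ the quantity $|y-w|^2$ is affine in $\tau$
with slope $1-y$. In particular $|w-r|^2=(1-r)(\tau-r^2)$, and \eqref{taylor} gives
$\dd u/\dd\tau=0$ at $\tau=r^2$. It is therefore enough to show that
$u''=\dd^2u/\dd\tau^2$ is positive in the open interval. For $y>1$,
\[
\frac{\dd^2}{\dd\tau^2}\log|y-w|=-\frac1{2E(y)^2},\qquad
E(y)=\frac{|y-w|^2}{y-1}=(y-1)+\frac{(1-r)^2}{y-1}+2\Re(1-w).
\]

For the geometric $q$-TASEP this gives
\[
2u''=\frac c{\tau^2}+\sum_{l\ge1}
\Big(\frac\kappa{E(q^{1-l}a^{-2})^2}-\frac1{E(q^{-l})^2}\Big).
\]
Here $c=v(r)>v(0)=0$ and $\kappa=T(r)/T(a^2r)>1$. We have $E(y')\le E(y)$ whenever
$1<y'\le y$ and $(y-1)(y'-1)\ge(1-r)^2$. By \eqref{gcond} this applies to
$y'=q^{1-l}a^{-2}$ and $y=q^{-l}$. So every term is positive.

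For the $q$-PushASEP we use $\Re(1/w)=\frac12+\frac{r(2-r)}{2\tau}$ and get
\[
2u''=\frac c{\tau^2}+\frac{2\kappa Lr(2-r)}{\tau^3}-\sum_{l\ge1}\frac1{E(q^{-l})^2}.
\]
Let $r\to1$. Then $\tau\to1$ and the sum stays bounded. Also $\kappa$ is of order
$(1-r)^{-2}$ and $Q(r)$ is of order $(1-r)^{-1}$, so $c/\kappa\to R-L$. Hence
$2u''/\kappa\to R+L>0$ uniformly on the circle.
\end{proof}

\begin{lemma}\label{lem:D}
In both models $u(z)<u(p)$ for all $z\ne p$ on the circle $|z|=p$.
\end{lemma}

\begin{proof}
Let $z=pe^{\ii\varphi}$, $\tau=2-2\cos\varphi>0$ and $\lambda(y)=y/(1-y)^2$. Then
$|1-ye^{\ii\varphi}|^2=(1-y)^2(1+\tau\lambda(y))$. The numbers
$\lambda_l=\lambda(q^lp)$, $l\ge0$, add up to $T(p)$. For the $q$-PushASEP, where
$p=r$,
\[
2\big(u(z)-u(p)\big)=\sum_{l\ge0}\big(\log(1+\tau\lambda_l)-\tau\lambda_l\big)<0.
\]

For the geometric $q$-TASEP put $\lambda_l'=\lambda(a^2q^lp)<\lambda_l$ and
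$\kappa_0=T(p)/T(a^2p)$. Lemma~\ref{lem:sign} gives $\kappa_0\le\kappa$. The
function $\psi(\lambda)=\lambda^{-1}\log(1+\tau\lambda)$ is strictly decreasing, so
\[
2\big(u(z)-u(p)\big)
=\sum_{l\ge0}\big(\lambda_l\psi(\lambda_l)-\kappa\lambda_l'\psi(\lambda_l')\big)
<\sum_{l\ge0}(\lambda_l-\kappa_0\lambda_l')\,\psi(\lambda_l).
\]
The coefficients $\lambda_l-\kappa_0\lambda_l'$ add up to $0$. They change sign
once, from positive to negative, because $\lambda_l/\lambda_l'$ decreases in $l$.
As $\psi(\lambda_l)$ increases in $l$, the last sum is at most $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steep} for these two models]
For the $q$-PushASEP choose $\theta^*$ so small that Lemma~\ref{lem:C} applies and
$q(2-r)<r$. Then $2-r<p/q$ in all cases. If the circle of Lemma~\ref{lem:C} passes
through the pole $a^{-2}$ of $M$, where $u=+\infty$, we make a small detour there.

For $d=3$ we start from the circles of Lemmas~\ref{lem:C} and~\ref{lem:D}, which
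are both vertical at $p$. On their short arcs $|\varphi|\le\varphi_0$ through $p$
we change the log-modulus by $\pm\delta\min(|\varphi|,\varphi_0-|\varphi|)$, with
$+$ for $\cC$ and $-$ for $\cD$. For small $\varphi_0,\delta>0$ this gives (ii),
and it preserves (i) by \eqref{radial}.

For $d=2$ let $\cD$ be the circle $|z|=p$. The function $u$ is the one in
Lemma~\ref{lem:C} plus $(v(r)-v(p))\log|w|$, and $v(r)>v(p)$. Hence $u\ge u(r)$ on
the circle $|w-1|=1-r$. Moreover $u$ is strictly increasing on $[p,r]$, since
$Df=v-v(p)$. Let $\cC$ be the boundary of the union of the disc $|w-1|\le1-r$ and
the triangle with vertices $p$ and $1\pm\ii\delta$. For small $\delta$, (ii) holds.
So does (i) on the two straight pieces, by \eqref{taylor} near $p$ and by
continuity elsewhere.

In both cases $\cC$ surrounds $(p,1]$ but not $0$. We also have
$|z|\le p\le|w|<|z|/q$, with $|w|=p$ only at $w=p$. This gives (iii), because
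$e^{-2A\eps}\cD$ can be moved radially to the circle of radius $pe^{-2A\eps}$.
\end{proof}

\subsection{Contours for geometric $q$-PushTASEP}

In this model
\[
f(w)=\sum_{l\ge0}\big(\log(1-q^lw)-\kappa\log(1-a^2q^l/w)\big)-c\log w,\qquad
c=-\kappa Q(a^2/p)-Q(p)<0.
\]
We use principal logarithms for $0<\varphi<\pi$ and continue $f$ analytically
across $\varphi=\pi$. Let $V=\Im f$, so that $u_s=V_\varphi$ and $u_\varphi=-V_s$.

\begin{lemma}\label{lem:star}
For all $s\in\R$ and $0<\varphi\le\pi$ we have $u_s>V/\varphi$.
\end{lemma}

\begin{proof}
Differentiation in $y$ shows that
$\Im\log(1-ye^{\pm\ii\varphi})=\mp I(y,\varphi)\sin\varphi$ for $y>0$, where
$I(y,\varphi)=\int_0^y(1-2x\cos\varphi+x^2)^{-1}\,\dd x$. Therefore
\[
\frac V\varphi=-c-\frac{\sin\varphi}\varphi
\sum_{l\ge0}\big(I(q^le^s,\varphi)+\kappa I(a^2q^le^{-s},\varphi)\big).
\]
Each $I$ is positive and decreasing in $\varphi$, and $\sin\varphi/\varphi$ is
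non-negative with negative derivative. So $(V/\varphi)_\varphi>0$, which says that
$V_\varphi>V/\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steep} for the geometric $q$-PushTASEP]
By \eqref{taylor}, a smooth arc on which $u=u(p)$ and $V>0$ leaves $p$ at angle
$\varphi^*$. Write it as $s=\ell(\varphi)$ for $0\le\varphi\le\varphi_0$, with
$\varphi_0$ small. While $V>0$, Lemma~\ref{lem:star} gives $u_s>0$. So the level
line continues as the solution of $\ell'=-u_\varphi/u_s$, and along it
\[
\frac{\dd V}{\dd\varphi}=V_\varphi+V_s\ell'=u_s+\frac{u_\varphi^2}{u_s}>0.
\]
Thus $V$ and $u_s$ stay bounded away from $0$ for $\varphi\ge\varphi_0$.

The solution also stays bounded. For $\varphi_0\le\varphi\le\pi$ and $y>0$ we have
$|1-ye^{\pm\ii\varphi}|\ge\max(\sin\varphi_0,|1-y|)$. Hence $|(w;q)_\infty|$ and
$|(a^2/w;q)_\infty|$ are bounded below in this sector. It follows that
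$u\ge|c|s-C$ for $s\ge0$ and $u\le|c|s+C$ for $s\le0$, which confines the level
line. So $\ell$ extends to $[0,\pi]$, and $u_s>0$ on its graph for $\varphi>0$.

Define $\cC$ (sign $+$) and $\cD$ (sign $-$) by
\begin{equation}\label{hug}
s=\ell(|\varphi|)\pm\delta|\varphi|,\qquad-\pi\le\varphi\le\pi.
\end{equation}
For small $\delta>0$ property (ii) holds. Moreover $u_s>0$ between the two curves
except at $p$, by \eqref{radial} near $p$ and by compactness elsewhere. This
gives (i).

For (iii) take $2\pi\delta<|\log q|$. The curves meet $[0,\infty)$ only at $p$. The
ratio $w/z$ is positive only when $w$ and $z$ have the same argument, and then it
equals $e^{2\delta|\varphi|}\in[1,1/q)$. Finally, interpolate linearly between
\eqref{hug} and $s=\log p$. This deforms the dilated curves into the circles of
radii $pe^{-A\eps}$ and $pe^{-2A\eps}$. For large $n$, throughout the deformation
the curves meet $[0,\infty)$ only inside $(a^2,p_{\min})$, and all positive ratios
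$w/z$ lie in $(1,1/q)$. So the dilated pair is admissible.
\end{proof}

\end{document}
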